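\documentclass[a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,wasysym}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ttfrac}[2]{\ensuremath{\frac{\text{#1}}{\text{#2}}}}
\newcommand{\qee}{\leavevmode\unskip\nobreak\hfill\quad\hbox{\fullmoon}}

\title{A short proof that sofically presented systems\\ are finite-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

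\begin{document}
\maketitle

\begin{abstract}
A dynamical system is sofically presented if it is the quotient of a sofic shift by a sofic equivalence relation. Kopra and Salo proved that such a system over $\N$ or $\Z$ has finite topological dimension, by constructing a metric of finite box dimension. We give a one-page proof directly from the definition of dimension. It sorts the points by the number of automaton states that can read the tails of a representative. If the relation is given by a labeled graph with $q$ vertices, the dimension is at most $q-1$ over $\N$ and at most $2q-2$ over $\Z$.

We also give short proofs of four companion theorems of Kopra and Salo: the formula for the metric, the symbolic characterization of expansivity, the strict hierarchy of quotient classes, and the characterization of virtually cyclic groups by Ma\~n\'e's theorem. The metric is shown to be computable, and almost one-to-one covers are obtained for all countable monoids.
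\end{abstract}

\section{Introduction}

\subsection{Motivation and earlier work}

Binary expansions present the doubling map of the circle as a quotient of a full shift, and a three-state automaton recognizes when two expansions denote the same point. Fried \cite{Fr87} studied, in general, the quotients of a subshift of finite type (SFT) by an SFT equivalence relation. These systems are expansive, so in the case of a single homeomorphism they are finite-dimensional by a theorem of Ma\~n\'e \cite{Ma79}. Kopra and Salo \cite{KS21} allowed the subshift and the relation to be sofic. Expansivity is then lost, but they proved that the dimension stays finite. We regard this as the main theorem of their paper, and our aim is to give it a short proof.

Their proof, the only one we know of, follows the strategy of Fathi's proof of Ma\~n\'e's theorem \cite{Fa89}. The space is written as a limit of finite graphs, and a pumping argument shows that this sequence of graphs is hyperbolic in a suitable sense. A double induction then turns hyperbolicity into a metric. Finally, the box dimension of the metric is bounded in terms of entropy, and is compared with the Hausdorff and topological dimensions.

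There is a classical shortcut when every equivalence class has at most $k$ elements: by Hurewicz's theorem on dimension-raising maps (see \cite{En78}), the quotient has dimension at most $k-1$. This covers the limit spaces of contracting self-similar groups \cite[Section~3.6]{Ne05} and the spaces studied by Bandt \cite{Ba25}. A sofic relation, however, can have uncountable classes, since it can collapse a whole sofic subshift to a point. Our observation is that one can count states of the automaton instead of elements of a class.

\subsection{Definitions of the classes}

Let $M$ be a countable monoid. An \emph{$M$-system} is an action of $M$ by continuous maps on a nonempty compact metrizable space. For a finite alphabet $\Sigma$, the \emph{full shift} is $\Sigma^M$ with the action $(ny)_m = y_{mn}$, and a \emph{subshift} is a closed invariant subset of it. A subshift is an \emph{SFT} if it consists of the points whose orbits avoid some clopen set, called the \emph{forbidden set}. It is \emph{sofic} if it is the image of an SFT under a \emph{block map}, that is, a continuous shift-commuting map.

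Suppose that $Y \subset \Sigma^M$ and $Z \subset (\Sigma^2)^M$ are subshifts and that $K = Z \cap Y^2$ is an equivalence relation on $Y$. We write $Y/Z$ or $Y/K$ for the quotient system. If $Z$ is an SFT, we call $K$ a \emph{relative SFT} in $Y^2$.

\begin{definition}[\cite{KS21}]
For classes of subshifts $S_1$ and $S_2$, a system is \ttfrac{$S_1$}{$S_2$} if it is conjugate to some $Y/Z$ with $Y \in S_1$ and $Z \in S_2$. The \ttfrac{SFT}{SFT} systems are called \emph{finitely presented}, and the \ttfrac{sofic}{sofic} systems \emph{sofically presented}.
\end{definition}

Let $M \in \{\N,\Z\}$. If $Y$ and $Z$ are sofic, then so is $K$. Hence $K$ is the set of labels of the $M$-indexed paths in a finite directed graph whose edges are labeled by $\Sigma^2$ (see \cite[Chapter~3]{LM95}). We say that this graph \emph{presents} $K$. It is not assumed to be deterministic.

\subsection{The results}

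The following is \cite[Theorem~1.7]{KS21}, with an explicit bound added.

\begin{theorem}
\label{thm:Main}
For $M \in \{\N,\Z\}$, every sofically presented $M$-system $X$ has finite topological dimension. If $X \cong Y/K$ and $K$ is presented by a graph with $q$ vertices, then $\dim X \leq q-1$ for $M = \N$, and $\dim X \leq 2q-2$ for $M = \Z$.
\end{theorem}

This is proved in Section~\ref{sec:Dimension}, independently of all later sections. The proof needs no graph limits, pumping, special metric, entropy or Hausdorff dimension. Its key point is that the central words in an equivalence class are determined by any one representative, through its central word and the sets of states that can read its tails. These sets can only grow in a limit, so if their size stays the same, they do not change. Our bound depends only on $q$, whereas the bound in \cite{KS21} is of order $q^2$ times the entropy of $Y$.

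The other four theorems are the remaining structural results among \cite[Theorems~1.3--1.7]{KS21}. We do not treat the decision problems or the case studies of that paper. No result of \cite{KS21} is used in any proof below.

The first is the metric from which Kopra and Salo deduced finite dimension. Write $y|_m$ for the restriction of $y$ to $[-m,m] \cap M$. Let $\Gamma_m$ be the graph on the words $y|_m$, $y \in Y$, with an edge between $y|_m$ and $y'|_m$ for every $(y,y') \in K$. Let $d_m(y,y')$ be the least positive length of a walk from $y|_m$ to $y'|_m$ in $\Gamma_m$. As in \cite[Section~5]{KS21}, we allow distances to be infinite.

\begin{theorem}
\label{thm:Metric}
Let $M \in \{\N,\Z\}$, let the equivalence relation $K \subset Y^2$ be presented by a graph with $q$ vertices, and put $c = q^4$. There is a largest pseudometric $d$ on $Y$ such that
\[ d(y,y') \leq 2^{1-n} d_{cn}(y,y') \quad \text{for all } n \in \N \text{ and } y,y' \in Y. \]
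It metrizes $Y/K$. Given the graph and two points, one can decide whether their distance is finite, and if so compute it to any precision.
\end{theorem}

This is proved in Section~\ref{sec:Metric}. It implies \cite[Theorem~1.6]{KS21}, which gives, for some $c$, upper semicomputability and approximation within a factor of $\frac52$.

\begin{theorem}
\label{thm:Expansive}
For a countable monoid $M$ and an $M$-system $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is expansive,
\item $X$ is \ttfrac{subshift}{SFT},
\item $X$ is a factor of a subshift, and every factor map from a subshift onto $X$ has a relative SFT as its kernel,
\item $X \cong Y/K$ for a subshift $Y$ and a relative SFT $K$ such that the points with a nontrivial $K$-class form a meager subset of $Y$.
\end{enumerate}
\end{theorem}

In \cite[Theorem~1.3]{KS21}, which extends a result of Fried, the last item is included only for groups, and the case of general monoids is left open. In Section~\ref{sec:Expansive} a single construction handles all monoids. There we also deduce Ma\~n\'e's theorem from Theorem~\ref{thm:Main}.

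The last two results, \cite[Theorems~1.4 and~1.5]{KS21}, are proved in Section~\ref{sec:Classes}.

\begin{theorem}
\label{thm:Hierarchy}
Over every finitely generated infinite monoid,
\[ \text{SFT} \subsetneq \text{sofic} \subsetneq \ttfrac{SFT}{SFT} = \ttfrac{sofic}{SFT} \subsetneq \ttfrac{SFT}{sofic} = \ttfrac{sofic}{sofic}. \]
\end{theorem}

\begin{theorem}
\label{thm:Groups}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is not virtually cyclic,
\item some expansive $G$-system is infinite-dimensional,
\item some \ttfrac{subshift}{SFT} $G$-system is infinite-dimensional,
\item every compact metrizable space embeds in one fixed finitely presented $G$-system.
\end{enumerate}
\end{theorem}

We keep the idea of Kopra and Salo of drawing paths on the monoid. Two quotients of one full shift give all the required examples, and a short argument with Busemann functions replaces their use of the structure theory of ends.

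\section{Conventions and basic topology}

We have $0 \in \N$ and $\T = \R/\Z$. The letter $\rho$ denotes an arbitrary compatible metric on the space $X$ at hand, with $\rho(x,\emptyset) = \infty$. A system is \emph{expansive}, with \emph{expansivity constant} $\epsilon > 0$, if for all $x \neq x'$ there is $m \in M$ with $\rho(mx,mx') > \epsilon$.

The quotient of a compact metrizable space by a closed equivalence relation is compact metrizable, and a continuous bijection from a compact space to a Hausdorff space is a homeomorphism \cite[Appendix~A]{Ku03}. In particular, a factor map $\pi : Y \to X$ with kernel $K = \{(y,y') \mid \pi(y) = \pi(y')\}$ identifies $X$ with $Y/K$.

Dimension means covering dimension. For compact metric $X$, the inequality $\dim X \leq k-1$ says that $X$ has finite open covers of arbitrarily small mesh in which each point lies in at most $k$ sets.

The label of a path in a graph presenting $K$ is a pair of sequences, which we call its \emph{upper} and \emph{lower} label.

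\section{The dimension of sofically presented systems}
\label{sec:Dimension}

In this section we prove Theorem~\ref{thm:Main}. We begin with a standard observation, a form of the easy half of Ostrand's characterization of dimension \cite{Os65}.

\begin{lemma}
\label{lem:Cover}
Let $X$ be a compact metric space. Suppose that for every $\epsilon > 0$, $X$ is the union of $k$ sets, each of which is partitioned into finitely many relatively open parts of diameter at most $\epsilon$. Then $\dim X \leq k-1$.
\end{lemma}

\begin{proof}
For a part $P$ of one of the $k$ sets $A$, put
\[ U_P = \{ x \in X \mid \rho(x,P) < \epsilon \text{ and } \rho(x,P) < \rho(x, A \setminus P) \}. \]
This set is open and has diameter at most $3\epsilon$. It contains $P$ because $P$ is open in $A$. Distinct parts $P,P'$ of $A$ give disjoint sets, since a common point would be strictly closer to each of $P,P'$ than to the other. So the sets $U_P$ cover $X$, and each point lies in at most $k$ of them.
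\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose first that $M = \Z$, and let $\pi : Y \to X$ be the quotient map. Given $\epsilon > 0$, use uniform continuity to choose $n$ such that $y|_n = y'|_n$ implies $\rho(\pi(y),\pi(y')) \leq \epsilon$. For $x \in X$ let
\[ N(x) = \{ y|_n \mid y \in \pi^{-1}(x) \}. \]
The function $N$ takes finitely many values, and any set on which it is constant has diameter at most $\epsilon$.

For $y \in Y$ define two sets of vertices:
\begin{align*}
L(y) &= \{ p \mid \text{some path with upper label } y_{(-\infty,-n)} \text{ ends at } p \}, \\
R(y) &= \{ p \mid \text{some path with upper label } y_{(n,\infty)} \text{ starts at } p \}.
\end{align*}
Both are nonempty because $(y,y) \in K$. For each vertex $p$, the conditions $p \in L(y)$ and $p \in R(y)$ are closed in $y$, because the spaces of infinite paths ending or starting at $p$ are compact.

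The points equivalent to $y$ are exactly the lower labels of the bi-infinite paths with upper label $y$. Cutting these paths into a left tail, a central segment and a right tail gives
\begin{equation}
\label{eq:Key}
N(\pi(y)) = \{ v \mid \text{some path from } L(y) \text{ to } R(y) \text{ has label } (y|_n, v) \}.
\end{equation}
Thus $N(\pi(y))$ depends only on the triple $(L(y), y|_n, R(y))$. Define the \emph{rank} of $x \in X$ by
\[ r(x) = \max \{ |L(y)| + |R(y)| \mid y \in \pi^{-1}(x) \} \in \{2,\dots,2q\}. \]

We claim that $N$ is locally constant on each level set of $r$. Otherwise there are points $x_i \to x$ with $r(x_i) = r(x)$ and $N(x_i) \neq N(x)$ for all $i$. Choose $y^i \in \pi^{-1}(x_i)$ attaining the maximum in $r(x_i)$. After passing to a subsequence, $y^i$ converges to some $y \in \pi^{-1}(x)$, and the triple of $y^i$ is a fixed triple $(L,u,R)$. Then $y|_n = u$, and by closedness $L(y) \supset L$ and $R(y) \supset R$. On the other hand,
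\[ |L(y)| + |R(y)| \leq r(x) = r(x_i) = |L| + |R|. \]
So $y$ also has the triple $(L,u,R)$, and \eqref{eq:Key} gives $N(x) = N(x_i)$, a contradiction.

The values of $N$ therefore partition each of the $2q-1$ level sets of $r$ into finitely many relatively open parts of diameter at most $\epsilon$. By Lemma~\ref{lem:Cover}, $\dim X \leq 2q-2$.

For $M = \N$, delete $L$ throughout and let the path in \eqref{eq:Key} start anywhere. The rank then lies in $\{1,\dots,q\}$, so $\dim X \leq q-1$.
\end{proof}

\begin{example}
Equality modulo $1$ of binary expansions is presented by a graph with vertices $o$, $+$ and $-$. The vertex $o$ has loops labeled $(0,0)$ and $(1,1)$, an edge $(1,0)$ to $+$, and an edge $(0,1)$ to $-$. There is a loop $(0,1)$ at $+$ and a loop $(1,0)$ at $-$. Here $|R(y)| = 2$ if $y_{(n,\infty)}$ is constant, and $|R(y)| = 1$ otherwise. The parts of rank $2$ are the single points $j/2^{n+1}$, and the parts of rank $1$ are the open arcs between them. The proof thus recovers the usual subdivision of the circle into vertices and edges. \qee
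\end{example}

\begin{remark}
Shift-invariance played no role. For $M = \N$ the proof is unchanged if paths must start in a prescribed set of vertices, so it also applies to the compact automatic spaces of \cite[Section~8]{KS21}.
\end{remark}

\section{Metrization of \ttfrac{sofic}{sofic} systems}
\label{sec:Metric}

In this section we prove Theorem~\ref{thm:Metric}. Let $V_n = \{(y,y') \in Y^2 \mid d_{cn}(y,y') = 1\}$. These relations are reflexive, symmetric and decreasing in $n$. Their intersection is $K$, because $K$ is closed.

The first lemma is the pumping argument of \cite{KS21}, applied to four paths instead of two. The second is a variant of Frink's chain lemma \cite{Fri37}, as presented in \cite[Chapter~6]{Ke55}. Using four paths is what keeps its induction short.

\begin{lemma}
\label{lem:Pump}
For all $n$, $V_{n+1} \circ V_{n+1} \circ V_{n+1} \circ V_{n+1} \subset V_n$.
\end{lemma}

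\begin{proof}
Let $(y^{i-1},y^i) \in V_{n+1}$ for $1 \leq i \leq 4$, and choose four finite paths with the labels $(y^{i-1}|_{cn+c}, y^i|_{cn+c})$. Each has $c = q^4$ edges to the right of coordinate $cn$. Among the $c+1$ quadruples of vertices at the ends of these edges, two coincide. Repeat the segment between them forever, in all four paths at once. If $M = \Z$, do the same on the left. The resulting infinite paths have labels $(z^{i-1},z^i) \in K$, where $z^i|_{cn} = y^i|_{cn}$. By transitivity $(z^0,z^4) \in K$, so $(y^0,y^4) \in V_n$.
\end{proof}

A \emph{chain} is a sequence $y^0,\dots,y^k$ in $Y$, $k \geq 1$, in which each step is given a \emph{level} $n_i \in \N$ with $(y^{i-1},y^i) \in V_{n_i}$. The step \emph{costs} $2^{-n_i}$, and the cost of the chain is the sum over its steps.

\begin{lemma}
\label{lem:Chain}
Suppose that all levels in a chain exceed $j$, and that the steps other than the last have total cost $t < 2^{-j}$. Then its endpoints are $V_j$-related.
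\end{lemma}

\begin{proof}
We use induction on the number of steps, for all $j$ at once. The case of one step is clear. Otherwise, take the first step at which the accumulated cost reaches $t/2$. It splits the chain into an initial part, that step, a further part, and the last step. Each of the two parts is empty or costs at most $t/2 < 2^{-j-1}$, so its endpoints are $V_{j+1}$-related by induction. The two single steps also lie in $V_{j+1}$. Now apply Lemma~\ref{lem:Pump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Metric}]
Let $\delta(y,y')$ be the infimum of the costs of chains from $y$ to $y'$. The pseudometric $d = 2\delta$ satisfies the required inequality, since a walk in $\Gamma_{cn}$ lifts to a chain of level $n$. It is the largest such pseudometric by the triangle inequality. By Lemma~\ref{lem:Chain},
\[ \delta(y,y') < 2^{-j} \implies (y,y') \in V_j \implies \delta(y,y') \leq 2^{-j}. \]
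Hence $\delta$ vanishes exactly on $K$, and $y^i \to y$ implies $\delta(y^i,y) \to 0$. The identity from the compact space $Y/K$ to the metric space $(Y/K,d)$ is thus a continuous bijection, and so a homeomorphism.

For computability, fix $y,y'$. For $m \geq 1$, let $s_m$ be the least cost of a chain between them with all levels below $m$. Such chains depend only on the restrictions of their points to $[-cm,cm] \cap M$, so $s_m$ is found by a shortest path search in a computable finite graph. We show that
\begin{equation}
\label{eq:Approx}
\delta \leq s_m \leq \delta + (2\delta+2)/m, \qquad \text{where } \delta = \delta(y,y').
\end{equation}
It follows that $\delta$ is finite exactly when $s_1$ is, and then $s_m$ approximates it within $(2s_1+2)/m$.

Take a chain of cost $t$, and let $a_j$ be the number of its steps of level at most $j$. Since $\sum_{j \geq 0} (a_j+1)2^{-j} = 2t+2$, some $j < m$ satisfies $(a_j+1)2^{-j} \leq (2t+2)/m$. The steps of level greater than $j$ form at most $a_j+1$ maximal runs. Cut each run into pieces from left to right, ending a piece as soon as its cost reaches $2^{-j}$ or the run ends. By Lemma~\ref{lem:Chain}, each piece can be replaced by one step of level $j$. Only the last piece of a run can become more expensive, and by at most $2^{-j}$. Hence $s_m \leq t + (2t+2)/m$, which gives \eqref{eq:Approx}.
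\end{proof}

\section{Expansivity and symbolic covers}
\label{sec:Expansive}

In this section we prove Theorem~\ref{thm:Expansive} and recover Ma\~n\'e's theorem. The first lemma is essentially due to Fried \cite{Fr87}.

\begin{lemma}
\label{lem:Kernel}
Let $\pi : Y \to X$ be a factor map from a subshift, with kernel $K$. Then $X$ is expansive if and only if $K$ is a relative SFT in $Y^2$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be an expansivity constant. The compact set $\{(y,y') \mid \rho(\pi(y),\pi(y')) \geq \epsilon\}$ misses $K$, so it lies in a clopen set $C$ that misses $K$. A pair in $Y^2$ then belongs to $K$ exactly when its orbit avoids $C$.

Conversely, suppose that a clopen set $C$ has this last property. The compact set $C \cap Y^2$ misses $K$, so $\rho(\pi(y),\pi(y'))$ exceeds some $\epsilon > 0$ on it. This $\epsilon$ is an expansivity constant.
\end{proof}

The cover below is the classical closure of a set of itineraries (see \cite[Section~6.5]{LM95}). The only addition is to choose a dense invariant set first, and then choose boundaries that avoid it.

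\begin{proof}[Proof of Theorem~\ref{thm:Expansive}]
By Lemma~\ref{lem:Kernel}, it suffices to cover an expansive system $X$ by a subshift in which the points with a nontrivial class form a meager set.

Let $\epsilon$ be an expansivity constant, and let $D \subset X$ be countable, dense and $M$-invariant. Only countably many spheres about a given point meet $D$. So $X$ is covered by open balls $B_1,\dots,B_k$ of radius less than $\epsilon/2$ whose boundaries miss $D$. Define $\kappa : X \to \{1,\dots,k\}^M$ by $\kappa(x)_m = \min\{i \mid mx \in B_i\}$. This map is equivariant, and it is continuous at each point of $D$.

Let $\Lambda$ be the closure of $\{(\kappa(x),x) \mid x \in D\}$, and let $Y = \overline{\kappa(D)}$ be its first projection. If $(y,x) \in \Lambda$, then $mx \in \overline{B_{y_m}}$ for all $m$, so $y$ determines $x$ by expansivity. Since $\Lambda$ is compact and invariant and $D$ is dense, $\Lambda$ is the graph of a factor map $\pi : Y \to X$.

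For $x \in D$, continuity of $\kappa$ at $x$ gives $\pi^{-1}(x) = \{\kappa(x)\}$. The points with a nontrivial class form the union, over $m \in M$, of the compact sets
\[ \{ y \in Y \mid \pi(y) = \pi(y') \text{ and } y_m \neq y'_m \text{ for some } y' \in Y \}. \]
Each of these misses the dense set $\kappa(D)$, and so is nowhere dense.
\end{proof}

\begin{corollary}[Ma\~n\'e]
\label{cor:Mane}
Every expansive $\N$-system or $\Z$-system is finite-dimensional.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Expansive}, write the system as $Y/Z$, where $Z$ is an SFT with forbidden set $C$. Let $Y_1 \supset Y_2 \supset \cdots$ be SFTs with intersection $Y$. The closed sets
\begin{gather*}
\{ y \mid (y,y) \in C \}, \qquad \{ (y,y') \in Z \mid (y',y) \in C \}, \\
\{ (y,y',y'') \mid (y,y'),(y',y'') \in Z \text{ and } (y,y'') \in C \}
\end{gather*}
miss $Y$, $Y^2$ and $Y^3$, respectively. By compactness they miss $Y_k$, $Y_k^2$ and $Y_k^3$ for some $k$. As $Y_k$ and $Z$ are shift-invariant, $Z \cap Y_k^2$ is then reflexive, symmetric and transitive on $Y_k$. So $Y/Z$ embeds as a closed subset of $Y_k/Z$, which is finite-dimensional by Theorem~\ref{thm:Main}.
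\end{proof}

\section{Quotients over monoids and groups}
\label{sec:Classes}

In this section we prove Theorems~\ref{thm:Hierarchy} and~\ref{thm:Groups}.

\subsection{Two quotients of a full shift}

Let $S \subset M$ be a finite set containing $1_M$, and let $Y = (S \times \{0,1\})^M$. If $y_m = (s_m,b_m)$, we say that $m$ carries the bit $b_m$ and an \emph{arrow} to $m^+ = s_m m$. The arrow $s_m = 1_M$ is a \emph{loop}. Let $\beta_m(y) \in \{0,1\}^\N$ be the sequence of bits at $m, m^+, m^{++}, \dots$. Each $\beta_m$ is continuous, and $\beta_m(ny) = \beta_{mn}(y)$.

An \emph{$S$-ray} is a sequence of distinct elements $m_0,m_1,\dots$ with $m_{i+1} \in Sm_i$ for all $i$. To \emph{draw} a family of disjoint rays is to put arrows along the rays and loops everywhere else.

\begin{lemma}
\label{lem:Torus}
If there are disjoint $S$-rays indexed by a set $I$, then some finitely presented $M$-system contains a homeomorphic copy of $\T^I$.
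\end{lemma}

\begin{proof}
Let $\theta_m(y) \in \T$ be the point with binary expansion $\beta_m(y)$, so that $\theta_{m^+} = 2\theta_m$. The map $\pi(y) = (s_m,\theta_m(y))_{m \in M}$ is a factor map from $Y$ onto a subsystem $X$ of the shift on $(S \times \T)^M$.

Suppose that all translates of two points of $X$ are sufficiently close. Then the points have the same arrows, and the differences $t_m \in \T$ of their angles are within $\frac14$ of $0$. Since $t_{m^+} = 2t_m$, every $t_m$ is zero. So $X$ is expansive, and it is finitely presented by Lemma~\ref{lem:Kernel}.

Now draw the rays and let the bits vary. This gives a compact subset of $X$. In it, the angles off the rays are zero, while the angles at the starting points of the rays are arbitrary and determine all the others. This subset is therefore homeomorphic to $\T^I$.
\end{proof}

Let $K_S$ be the set of pairs $(y,y') \in Y^2$ with the same arrows such that, for every $m$, the sequences $\beta_m(y)$ and $\beta_m(y')$ are equal or both belong to $\{0^\infty, 10^\infty\}$. This is an invariant equivalence relation.

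\begin{lemma}
\label{lem:ProperSofic}
The relation $K_S$ is a sofic shift. If an $S$-ray exists, it is not an SFT.
\end{lemma}

\begin{proof}
Consider pairs with the same arrows and with bits $b_m, b'_m$, together with a set of marked elements of $M$. Impose the following local rules at every $m$:
\begin{itemize}
\item $b_{m^+} = b'_{m^+}$,
\item if $b_m \neq b'_m$, then $m^+$ is marked,
\item if $m$ is marked, then $b_m = b'_m = 0$ and $m^+$ is marked.
\end{itemize}
These rules force $(y,y') \in K_S$. Conversely, a pair in $K_S$ satisfies them once we mark every $m$ with $\beta_m(y) = \beta_m(y') = 0^\infty$. So $K_S$ is sofic.

Suppose that $K_S$ is an SFT whose forbidden set $C$ depends only on the coordinates in a finite set $F$, and put $k = |F|+2$. Draw a ray $(m_i)$. Let $y$ have the bit $1$ exactly at $m_0$ and $m_k$, and let $y'$ have it exactly at $m_k$. Then $(y,y') \notin K_S$, so $n(y,y') \in C$ for some $n$. Choose $0 < i < k$ with $m_i \notin Fn$, and turn the arrow at $m_i$ into a loop in both points. The $n$-translate of the new pair is still in $C$. But the sequences read from $m_0$ are now $10^\infty$ and $0^\infty$, and all other sequences agree because no arrow enters $m_0$. So the new pair is in $K_S$, a contradiction.
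\end{proof}

\subsection{The hierarchy of classes}

We use two routine facts about block maps, which we always extend to the full shift. First, preimages of SFTs are SFTs, and preimages of sofic shifts are sofic: if $W$ is an SFT, then $f^{-1}(g(W))$ is a projection of the SFT $\{(y,w) \mid w \in W,\ f(y) = g(w)\}$. Second, being an SFT is a conjugacy invariant: if $f$ conjugates a subshift to an SFT $W$, with inverse $g$, then that subshift equals $\{y \mid f(y) \in W,\ g(f(y)) = y\}$.

\begin{proof}[Proof of Theorem~\ref{thm:Hierarchy}]
If $W$ is an SFT and $f$ is a block map, then $f(W)/Z \cong W/(f \times f)^{-1}(Z)$. This gives the two equalities. The inclusions follow, since the diagonal is an SFT.

Let $S$ generate $M$. As $M$ is infinite, K\H{o}nig's lemma gives an $S$-ray. By Lemma~\ref{lem:ProperSofic}, $K_S$ is sofic and not an SFT, so the first inclusion is strict. The system of Lemma~\ref{lem:Torus} contains a circle and so is not a subshift, which makes the second inclusion strict. Finally, $Y/K_S$ is \ttfrac{SFT}{sofic}. By Lemma~\ref{lem:Kernel} it is not expansive, and hence not finitely presented.
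\end{proof}

\subsection{Ma\~n\'e's theorem on groups}

Since we may choose the set $S$, we need less than the lemma on rays in \cite{KS21}, which concerns every generating set. The torsion case below combines two standard facts on Busemann functions, both of which can be found in \cite{RY23}. Geodesic rays that meet infinitely often have the same normalized Busemann function, and such a function is a homomorphism on its stabilizer. We include the whole argument.

\begin{lemma}
\label{lem:Rays}
If a finitely generated group $G$ is not virtually cyclic, then for some finite $S \ni 1_G$ there are infinitely many disjoint $S$-rays.
\end{lemma}

\begin{proof}
If $t \in G$ has infinite order, then $\langle t \rangle$ has infinite index. Take $S = \{1_G,t\}$ and one ray $(t^i g)_{i \in \N}$ in each right coset.

Otherwise $G$ is an infinite torsion group. Let $S$ be a finite symmetric generating set containing $1_G$, with word length $|\cdot|$. K\H{o}nig's lemma gives an $S$-ray $\gamma$ with $\gamma_0 = 1_G$ and $|\gamma_i \gamma_j^{-1}| = |i-j|$. For each $g$, the integers $|g\gamma_i^{-1}| - i$ are nonincreasing in $i$ and at least $-|g|$, so they are eventually equal to some $b(g)$. The function $b$ is unbounded, as $b(\gamma_i) = -i$, and it is constant on the left cosets of the subgroup
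\[ H = \{ h \in G \mid b(gh) = b(g) \text{ for all } g \in G \}. \]
So $H$ has infinite index.

Suppose that $\gamma_i = \gamma_j h$ for infinitely many pairs $(i,j)$. For these pairs $gh\gamma_i^{-1} = g\gamma_j^{-1}$, so for each $g$, all but finitely many of them satisfy $b(gh) - b(g) = j-i$. Thus $b(gh) - b(g)$ does not depend on $g$. Since $h$ has finite order, this constant is zero, and $h \in H$.

Consequently, if $h_0,h_1,\dots$ lie in distinct right cosets of $H$, any two of the rays $\gamma h_k$ have finite intersection. Remove from each ray an initial segment containing all its meetings with the earlier ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Groups}]
The first item implies the fourth by Lemmas~\ref{lem:Rays} and~\ref{lem:Torus}, because every compact metrizable space embeds in the Hilbert cube and hence in $\T^\N$. The fourth implies the third, since the system contains cubes of all dimensions. The third implies the second by Lemma~\ref{lem:Kernel}.

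It remains to show that an expansive system $X$ of a virtually cyclic group is finite-dimensional. Write $G = F\langle t \rangle$ with $F$ finite, and let $\epsilon$ be an expansivity constant. Choose $\eta > 0$ such that $\rho(x,x') \leq \eta$ implies $\rho(fx,fx') \leq \epsilon$ for all $f \in F$. Then $\eta$ is an expansivity constant for the $\Z$-action generated by $t$, and Corollary~\ref{cor:Mane} applies.
\end{proof}

\section{Questions}

We do not know how sharp the bounds in Theorem~\ref{thm:Main} are. The product of $k$ copies of the graph for the circle presents $\T^k$ with $3^k$ vertices. So the largest dimension attainable over $\N$ with at most $q$ vertices lies between $\lfloor \log_3 q \rfloor$ and $q-1$.

\begin{question}
What is the true order of growth of this dimension as a function of $q$?
\end{question}

\begin{question}
Can the dimension of $Y/K$ be computed from a graph presenting $K$?
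\end{question}

\begin{thebibliography}{99}

\bibitem{Ba25}
C.~Bandt.
Elementary fractal geometry. 4. Automata-generated topological spaces.
\emph{Communications in Mathematics}, 33(2), Paper no.~4, 2025.

\bibitem{En78}
R.~Engelking.
\emph{Dimension Theory}.
North-Holland, 1978.

\bibitem{Fa89}
A.~Fathi.
Expansiveness, hyperbolicity and Hausdorff dimension.
\emph{Comm. Math. Phys.}, 126:249--262, 1989.

\bibitem{Fr87}
D.~Fried.
Finitely presented dynamical systems.
\emph{Ergodic Theory Dynam. Systems}, 7:489--507, 1987.

\bibitem{Fri37}
A.~H. Frink.
Distance functions and the metrization problem.
\emph{Bull. Amer. Math. Soc.}, 43:133--142, 1937.

\bibitem{Ke55}
J.~L. Kelley.
\emph{General Topology}.
Van Nostrand, 1955.

\bibitem{KS21}
J.~Kopra and V.~Salo.
Sofically presented dynamical systems.
arXiv:2105.06767, 2021.

\bibitem{Ku03}
P.~K\r{u}rka.
\emph{Topological and Symbolic Dynamics}.
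Soci\'et\'e Math\'ematique de France, 2003.

\bibitem{LM95}
D.~Lind and B.~Marcus.
\emph{An Introduction to Symbolic Dynamics and Coding}.
Cambridge University Press, 1995.

\bibitem{Ma79}
R.~Ma\~n\'e.
Expansive homeomorphisms and topological dimension.
\emph{Trans. Amer. Math. Soc.}, 252:313--319, 1979.

\bibitem{Ne05}
V.~Nekrashevych.
\emph{Self-Similar Groups}.
American Mathematical Society, 2005.

\bibitem{Os65}
P.~A. Ostrand.
Dimension of metric spaces and Hilbert's problem 13.
\emph{Bull. Amer. Math. Soc.}, 71:619--622, 1965.

\bibitem{RY23}
L.~Ron-George and A.~Yadin.
Groups with finitely many Busemann points.
arXiv:2305.02303, 2023.

\end{thebibliography}

\end{document}
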